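# Gödel's second theorem beyond computable numberings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grabmayr proved that the second incompleteness theorem, formulated with Löb's conditions, holds for all computable Gödel numberings and fails for some others. We determine the exact threshold: it holds for every numbering computable in $X$ if and only if $X$ computes no diagonally noncomputable function. For extensions of elementary arithmetic, the counterexamples can use monotone bijective numberings and $\Sigma_1$ provability predicates. We also show that if the predicate is provably $\Sigma_1$-complete and the theory proves that $\le$ is total, then the theorem holds for every numbering whatsoever.

## 1. Introduction

### 1.1 Setting

We use the setting of [5]. The language has $0,S,+,\times$ and the logical primitives $=,\neg,\wedge,\forall$. The formula $x\le y$ abbreviates $\exists z\,(z+x=y)$. The Tarski–Mostowski–Robinson theory $\mathsf R$ has the axioms

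- (R1) $\bar m+\bar n=\overline{m+n}$;
- (R2) $\bar m\times\bar n=\overline{mn}$;
- (R3) $\bar m\ne\bar n$ for $m\neq n$;
- (R4) $x\le\bar n\to\bigvee_{k\le n}x=\bar k$;
- (R5) $x\le\bar n\vee\bar n\le x$.

Put $\mathsf R^+=\mathsf R+\forall x\forall y\,(x\le y\vee y\le x)$ and $\mathsf{EA}=\mathsf{I\Delta_0+Exp}$. Thus $\mathsf{EA}$ extends $\mathsf R^+$.

An *expression* is a nonempty string over a fixed finite alphabet, which includes the stroke $'$ used to form variables. A *numbering* is any injection $\alpha$ from expressions into $\mathbb N$. It is *monotone* if proper substrings receive smaller codes. We write $\ulcorner\varphi\urcorner^\alpha$ for the numeral of $\alpha(\varphi)$.

Given $\alpha$ and a formula $P(x)$, put $\Box\varphi:=P(\ulcorner\varphi\urcorner^\alpha)$. *Löb's conditions* for a theory $T$ require, for all sentences $\varphi,\psi$:

- (L1) if $T\vdash\varphi$, then $T\vdash\Box\varphi$;
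- (L2) $T\vdash\Box\varphi\wedge\Box(\varphi\to\psi)\to\Box\psi$;
- (L3) $T\vdash\Box\varphi\to\Box\Box\varphi$.

We also apply these conditions to arbitrary maps from sentences to sentences. We say that:

- *G2 holds for* $(T,\alpha)$ if $T\nvdash\neg\Box\bot$ for every $P$ satisfying L1–L3;
- *Löb's theorem holds for* $(T,\alpha)$ if, for every such $P$ and every $\varphi$, $T\vdash\Box\varphi\to\varphi$ implies $T\vdash\varphi$;
- $P$ is a *provability predicate* for $(T,\alpha)$ if, for all sentences $\varphi$, $T\vdash\varphi$ is equivalent to $\mathbb N\models\Box\varphi$.

### 1.2 Previous results

Grabmayr [5] calls $\alpha$ a *computable simulation* if its range is decidable and concatenation is computable on codes. His main theorem states that G2 holds for $(T,\alpha)$ whenever $T$ is a consistent computably enumerable (c.e.) extension of $\mathsf R$ and $\alpha$ is a computable simulation. He also constructs numberings for which G2 fails. In each of them the codes of the theorems, or of the true sentences, form a decidable set. Each therefore computes the halting problem.

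Grabmayr later extended invariance to the choice of notation system [6]. Grabmayr and Visser [7] studied self-reference under effective numberings. Kurahashi [13, 14] weakened the derivability conditions for a fixed standard numbering. See also the survey [3]. To my knowledge, computability has remained the most general sufficient condition on the numbering, and no matching converse was known.

### 1.3 New results

Let $\{e\}$ be the $e$-th partial computable function, and put $J(e)\simeq\{e\}(e)$. A total function $f$ is *diagonally noncomputable* (DNC) if $f(e)\ne J(e)$ whenever $J(e)$ is defined.

For $X\subseteq\mathbb N$, call $\alpha$ *$X$-effective* if each of the following maps on codes of formulas has a partial $X$-computable extension, the last one for each fixed variable $x$:
$$\alpha(\varphi)\mapsto\alpha(\neg\varphi),\qquad(\alpha(\varphi),\alpha(\psi))\mapsto\alpha(\varphi\wedge\psi),\qquad\alpha(\varphi)\mapsto\alpha(\forall x\,\varphi).$$
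Every $X$-computable numbering is $X$-effective, since preimages can be found by search. Every computable simulation is $\emptyset$-effective.

**Theorem A (the exact threshold).** *Let $T$ be a consistent c.e. extension of $\mathsf R$, and let $X\subseteq\mathbb N$. The following are equivalent.*

1. *$X$ computes no DNC function.*
2. *For every $X$-effective $\alpha$ and every formula $\theta(y)$, there is a sentence $\lambda$ with $\mathsf R\vdash\lambda\leftrightarrow\theta(\ulcorner\lambda\urcorner^\alpha)$.*
3. *Löb's theorem holds for $(T,\alpha)$ for every $X$-effective $\alpha$.*
4. *G2 holds for $(T,\alpha)$ for every $X$-effective $\alpha$.*
5. *G2 holds for $(T,\alpha)$ for every $X$-computable monotone bijective $\alpha$.*

*If $T$ extends $\mathsf{EA}$, they are also equivalent to:*

6. *Statement 5 holds when $P$ is restricted to $\Sigma_1$ provability predicates for $(T,\alpha)$.*

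Grabmayr's theorem is contained in the case $X=\emptyset$ of $1\Rightarrow4$.

The second theorem removes all assumptions on the numbering. It uses *provable $\Sigma_1$-completeness*, which the usual provability predicates satisfy in extensions of $\mathsf{EA}$:

- (ΣC) $T\vdash\sigma\to\Box\sigma$ for every $\Sigma_1$ sentence $\sigma$.

**Theorem B (all numberings).** *Let $T$ be a consistent c.e. extension of $\mathsf R^+$. Let $\alpha$ be an arbitrary numbering, and let $P$ satisfy ΣC.*

*(a) If $P$ satisfies L1–L3, then $T\vdash\Box\varphi\to\varphi$ implies $T\vdash\varphi$. In particular, $T\nvdash\neg\Box\bot$.*

*(b) Suppose instead that $P$ is $\Sigma_1$ and that $T\vdash\varphi\to\psi$ always implies $T\vdash\Box\varphi\to\Box\psi$. Then $T\nvdash\neg(\Box\lambda\wedge\Box\neg\lambda)$ for a sentence $\lambda$ that depends only on $T$ and $P$.*

For $\Sigma_1$ formulas $P$, condition L3 is an instance of ΣC. So the form of the second theorem that assumes L1, L2 and ΣC for a $\Sigma_1$ predicate (the Hilbert–Bernays conditions, in the terminology of [18]) is entirely independent of the numbering. Section 5 shows that $\mathsf R^+$ cannot be replaced by $\mathsf R$.

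**Corollary.** *Let $T$ be a consistent c.e. extension of $\mathsf R$.*

*(i) For c.e. $X$, G2 holds for all $X$-computable numberings if and only if $X$ is Turing incomplete.*

*(ii) G2 holds for every numbering computable in a 1-generic set.*

*(iii) Every Martin-Löf random set computes a numbering for which G2 fails. In particular, G2 fails for some numbering that computes no complete consistent extension of $\mathsf{PA}$, and hence does not compute the halting problem.*

*Proof.* Apply Theorem A to the following known facts. A c.e. set computes a DNC function exactly when it is Turing complete [1, 9]. No 1-generic set computes one [4], and every Martin-Löf random set does [12]. The sets computing a complete consistent extension of $\mathsf{PA}$ form a null class [10]. ∎

**Sources of the methods.** The implication $1\Rightarrow2$ adapts the familiar connection between DNC functions and fixed points [1, 2, 9]. Theorem B uses the flexible formulas of Kripke [11] and Mostowski [16]. The main construction is the converse direction of Theorem A, in Section 4.

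## 2. Conditional fixed points

A $\Sigma_1$ formula is a bounded ($\Delta_0$) formula preceded by existential quantifiers. Up to logical equivalence, this class is effectively closed under $\wedge$ and $\vee$. We use these standard facts [8, 17]:

- $\mathsf R$ proves every true $\Sigma_1$ sentence, and it proves $x\le\bar n\leftrightarrow\bigvee_{k\le n}x=\bar k$.
- Every decidable relation is binumerated in $\mathsf R$.
- Every c.e. relation is $\Sigma_1$-definable in $\mathbb N$.

We first represent $J$ in Rosser's manner.

**Lemma 1.** *There is a $\Sigma_1$ formula $\rho(x,y)$ such that:*

*(a) if $J(e)=k$, then $\mathsf R\vdash\forall y\,(\rho(\bar e,y)\leftrightarrow y=\bar k)$;*

*(b) $\mathsf R^+\vdash\rho(x,y)\wedge\rho(x,y')\to y=y'$.*

*Proof.* Choose a $\Delta_0$ formula $D(x,y,w)$ such that $D(e,k,w)$ is true for all sufficiently large $w$ if $J(e)=k$, and for no $w$ otherwise. Let $E(x,y,w)$ be
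$$(\exists z\le w\ z=y)\ \wedge\ D(x,y,w)\ \wedge\ \forall v\le w\,\forall z\le v\,\bigl(D(x,z,v)\to z=y\bigr),$$
and put $\rho(x,y):=\exists w\,E(x,y,w)$. Logic alone proves
$$E(x,y,w)\wedge E(x,y',w')\wedge(w'\le w\vee w\le w')\to y=y'.\tag{2.1}$$
Indeed, if $w'\le w$, take $v=w'$ and $z=y'$ in $E(x,y,w)$. The other case is symmetric. This gives (b).

If $J(e)=k$, then $E(\bar e,\bar k,\bar n)$ is true for some $n$, and so is provable in $\mathsf R$. By R5, $\bar n$ is comparable with every element. Hence (2.1) gives (a). ∎

**Lemma 2.** *For every formula $\theta(y)$ there is a computable sequence of sentences $\lambda_e$ such that:*

*(a) if $J(e)=k$, then $\mathsf R\vdash\lambda_e\leftrightarrow\theta(\bar k)$;*

*(b) for all $e,k$, $\mathsf R^+\vdash\rho(\bar e,\bar k)\to(\lambda_e\leftrightarrow\theta(\bar k))$;*

*(c) if $\alpha$ is $X$-effective, then $e\mapsto\alpha(\lambda_e)$ is $X$-computable.*

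*Proof.* Reusing the variables $x,z$, define
$$\nu_0:=(x=0),\qquad\nu_{e+1}:=\exists z\,\bigl(x=Sz\wedge\exists x\,(x=z\wedge\nu_e)\bigr).$$
By induction, $\nu_e$ is logically equivalent to $x=\bar e$. Put
$$\chi:=\exists y\,(\rho(x,y)\wedge\theta(y)),\qquad\lambda_e:=\exists x\,(\nu_e\wedge\chi).$$
Then $\lambda_e$ is logically equivalent to $\exists y\,(\rho(\bar e,y)\wedge\theta(y))$. So Lemma 1 gives (a) and (b).

Each $\lambda_e$ is built from the four fixed formulas $x=0$, $x=Sz$, $x=z$ and $\chi$ by applications of $\neg,\wedge,\forall x,\forall z$, in an order computable from $e$. Starting from the four codes, $X$ can perform the same operations on codes. This gives (c). ∎

Next we recall Löb's argument [15].

**Lemma 3.** *Suppose $\Box$ satisfies L1–L3 for a theory $U$. If $U\vdash\lambda\leftrightarrow(\Box\lambda\to\varphi)$ and $U\vdash\Box\varphi\to\varphi$, then $U\vdash\varphi$.*

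*Proof.* By L1 and L2, $U\vdash\Box\lambda\to(\Box\Box\lambda\to\Box\varphi)$. By L3, $U\vdash\Box\lambda\to\Box\varphi$, and so $U\vdash\Box\lambda\to\varphi$. Thus $U\vdash\lambda$. By L1, $U\vdash\Box\lambda$, and hence $U\vdash\varphi$. ∎

## 3. The positive results

**Proof of $1\Rightarrow2\Rightarrow3\Rightarrow4\Rightarrow5\Rightarrow6$ in Theorem A.** Assume 1. Let $\alpha$ be $X$-effective, and take the sentences $\lambda_e$ for a given $\theta$. By Lemma 2(c), the total function $e\mapsto\alpha(\lambda_e)$ is $X$-computable. It is therefore not DNC, so $J(e)=\alpha(\lambda_e)$ for some $e$. Lemma 2(a) yields
$$\mathsf R\vdash\lambda_e\leftrightarrow\theta(\ulcorner\lambda_e\urcorner^\alpha).$$
This proves 2.

For $2\Rightarrow3$, take $\theta(y):=P(y)\to\varphi$ and use Lemma 3. For $3\Rightarrow4$, take $\varphi=\bot$. Statements 5 and 6 are successive special cases of 4. ∎

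For Theorem B we do not need $J(e)=\alpha(\lambda_e)$ to be true. It suffices that it be consistent, and the flexibility argument of [11, 16] provides this.

**Lemma 4.** *For every consistent c.e. extension $U$ of $\mathsf R$, there is an $e$ such that $U+\rho(\bar e,\bar k)$ is consistent for every $k$.*

*Proof.* By the recursion theorem, choose $e$ so that the computation of $J(e)$ searches for a $U$-proof of some sentence $\neg\rho(\bar e,\bar k)$ and outputs the first $k$ found. If it found one, then $U\vdash\rho(\bar e,\bar k)$ by Lemma 1(a), and $U$ would be inconsistent. ∎

**Proof of Theorem B(a).** Suppose $T\vdash\Box\varphi\to\varphi$ but $T\nvdash\varphi$. Apply Lemma 4 to $T+\neg\varphi$ to obtain $e$. Let $\lambda=\lambda_e$ be the sentence of Lemma 2 for $\theta(y):=P(y)\to\varphi$. Put
$$\sigma:=\rho(\bar e,\ulcorner\lambda\urcorner^\alpha).$$
Whatever the number $\alpha(\lambda)$ is, $\sigma$ is a $\Sigma_1$ sentence and $T+\neg\varphi+\sigma$ is consistent. By Lemma 2(b),
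$$T+\sigma\vdash\lambda\leftrightarrow(\Box\lambda\to\varphi).$$

We claim that $\Box$ satisfies Löb's conditions for $T+\sigma$. Conditions L2 and L3 are inherited from $T$. For L1, suppose $T+\sigma\vdash\psi$. Then $T\vdash\sigma\to\psi$, so $T\vdash\Box\sigma\to\Box\psi$. By ΣC, $T+\sigma\vdash\Box\psi$.

Lemma 3 now gives $T+\sigma\vdash\varphi$, a contradiction. ∎

**Proof of Theorem B(b).** Apply Lemma 4 to $T$ to obtain $e$. Let $\lambda=\lambda_e$ be the sentence of Lemma 2 for $\theta:=\neg P$, and put $\sigma:=\rho(\bar e,\ulcorner\lambda\urcorner^\alpha)$. Then $T+\sigma$ is consistent, and
$$T\vdash\sigma\to(\lambda\leftrightarrow\neg\Box\lambda).\tag{3.1}$$
Let $\tau$ be a $\Sigma_1$ sentence logically equivalent to $\sigma\wedge\Box\lambda$. By (3.1), $T\vdash\tau\to\neg\lambda$. Hence $T\vdash\Box\tau\to\Box\neg\lambda$, and ΣC gives $T\vdash\sigma\wedge\Box\lambda\to\Box\neg\lambda$.

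Suppose $T\vdash\neg(\Box\lambda\wedge\Box\neg\lambda)$. Then $T\vdash\sigma\to\neg\Box\lambda$, so $T\vdash\sigma\to\lambda$ by (3.1). Hence $T\vdash\Box\sigma\to\Box\lambda$, and ΣC gives $T\vdash\sigma\to\Box\lambda$. Thus $T\vdash\neg\sigma$, a contradiction. ∎

The same sentences also remove the admissibility hypothesis from the syntactic version of Tarski's theorem in [5].

**Proposition 5.** *Let $T$ be a consistent c.e. extension of $\mathsf R$. For every formula $P(x)$ there is a sentence $\lambda$ such that $T\nvdash\lambda\leftrightarrow P(\ulcorner\lambda\urcorner^\alpha)$ for every numbering $\alpha$.*

*Proof.* Take the sentences $\lambda_e$ for $\theta:=\neg P$. By the recursion theorem, choose $e$ so that $J(e)$ is the first $k$ found with $T\vdash\lambda_e\leftrightarrow P(\bar k)$. If there were such a $k$, Lemma 2(a) would make $T$ inconsistent. So $\lambda=\lambda_e$ works. ∎

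In particular, $\mathsf{PA}$ cannot prove all Tarski biconditionals under the numbering $\eta$ of [5], contrary to a remark in §5 of the arXiv version. The semantic counterexample given there is unaffected.

## 4. Counterexamples from any DNC function

Fix a DNC function $f$. We first construct an $f$-computable map on sentences that satisfies L1–L3 and has a provable consistency statement. We then realize that map by a formula and a numbering.

For $i\in\{0,1\}$, put
$$\delta_i(x):=\rho(x,\bar i)\wedge\neg\rho(x,\overline{1-i}).$$
We write $\delta_i(e)$ for $\delta_i(\bar e)$. The sentences $\delta_0(e)$ and $\delta_1(e)$ are logically incompatible. By Lemma 1(a),
$$J(e)=i\quad\Longrightarrow\quad\mathsf R\vdash\delta_i(e).\tag{4.1}$$
For a sentence $a$, write $a^1:=a$ and $a^0:=\neg a$.

### 4.1 Handling one sentence

**Lemma 6.** *Given a sentence $a$ and an index of a c.e. theory $U\supseteq\mathsf R$, one can $f$-compute a number $e$ with the following property. If $U$ is consistent, then for both $j\in\{0,1\}$,*
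$$U\vdash\neg(a^j\wedge\delta_j(e))\quad\Longrightarrow\quad J(e)=1-j.\tag{4.2}$$
*The computation of $e$ halts whether or not $U$ is consistent.*

*Proof.* We construct computably a sequence of candidates $e_k$ and show that at most two values of $k$ fail. We then use $f$ to avoid those values.

*The candidates.* Fix a total computable $h$ with $J(h(n,k))\simeq\{n\}(k)$. By the recursion theorem with parameters, we may use the index $n$ when defining $\{n\}$, and obtain $n$ computably from $a$ and the index of $U$. Put $e_k:=h(n,k)$.

Enumerate, one pair at a time, the c.e. set
$$W=\{(k,i)\in\mathbb N\times\{0,1\}:\ U\vdash\neg(a^i\wedge\delta_i(e_k))\}.$$
When the first pair $(k,i)$ with first coordinate $k$ appears, $k$ receives *colour* $i$. The first number to receive colour $i$, if there is one, is called the *guard* $g_i$.

The computation of $\{n\}(k)\simeq J(e_k)$ waits until $k$ receives a colour $i$, and then proceeds as follows.

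- If $k\ne g_i$, it outputs $1-i$.
- If $k=g_i$, it waits for a $U$-proof of $\neg\delta_i(e_k)$, and then outputs $i$.

*Only guards can fail.* Assume that $U$ is consistent. We first show:
$$\text{if }g_i\text{ exists, then }U\nvdash a^i.\tag{4.3}$$
Suppose $U\vdash a^i$. Since $(g_i,i)\in W$, we get $U\vdash\neg\delta_i(e_{g_i})$. The second instruction then gives $J(e_{g_i})=i$. By (4.1), $U$ is inconsistent. This proves (4.3).

Now let $k$ not be a guard, and suppose $(k,j)\in W$. Then $k$ has some colour $i$, the guard $g_i$ exists, and $J(e_k)=1-i$. If $j=1-i$, then $U\vdash\delta_j(e_k)$ by (4.1). Since $(k,j)\in W$, this gives $U\vdash\neg a^j$, and hence $U\vdash a^i$, contrary to (4.3). Therefore $j=i$ and $J(e_k)=1-j$. Thus $e_k$ satisfies (4.2).

*Avoiding the guards.* Fix a computable pairing bijection, and write $k=\langle(k)_0,(k)_1\rangle$. Compute indices $d_0,d_1$ such that $J(d_i)=(g_i)_i$ whenever $g_i$ exists. Put
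$$k:=\langle f(d_0),f(d_1)\rangle.$$
Since $f$ is DNC, $k$ differs in coordinate $i$ from $g_i$ whenever $g_i$ exists. Return $e:=e_k$. Computing $n,d_0,d_1,k$ and $e_k$ does not require any of the searches above to terminate. ∎

### 4.2 Handling all sentences

**Proposition 7.** *Let $U$ be a consistent c.e. extension of $\mathsf R$. There are an $f$-computable map $B$ on sentences and, for every model $M$ of $\mathsf R$, a nonempty class $K(M)$ of models of $U$, such that for every sentence $\varphi$:*

*(i) $B\varphi$ is a nonempty finite conjunction of nonempty finite disjunctions of sentences $\delta_i(e)$;*

*(ii) $M\models B\varphi$ if and only if $N\models\varphi$ for all $N\in K(M)$;*

*(iii) $N\models B\varphi\leftrightarrow\varphi$ for all $N\in K(M)$.*

*Proof.* List the sentences computably and without repetition as $a_0,a_1,\dots$. For finite binary sequences $s$, define sentences $c_s$ and numbers $e_s$ by recursion. Let $c_\emptyset$ be $0=0$. Given $c_s$, obtain $e_s$ by applying Lemma 6 to the theory $U+c_s$ and the sentence $a_{|s|}$. Then put
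$$c_{si}:=c_s\wedge a_{|s|}^{\,i}\wedge\delta_i(e_s)\qquad(i=0,1).$$
This recursion is total and $f$-computable. Define
$$Ba_m:=\bigwedge_{\substack{t\in\{0,1\}^{m+1}\\ t(m)=0}}\ \ \bigvee_{j\le m}\ \delta_{1-t(j)}(e_{t\restriction j}).\tag{4.4}$$
Clause (i) is immediate.

*A tree for each model.* For $M\models\mathsf R$, let $\mathcal T(M)$ be the tree of all finite binary sequences $t$ such that
$$M\models\neg\delta_{1-t(j)}(e_{t\restriction j})\quad\text{for all }j<|t|.$$
It contains the empty sequence. Since $\delta_0(e_s)$ and $\delta_1(e_s)$ are incompatible, every node $s$ has a child in the tree. So every node lies on an infinite path.

By (4.4), $M\models Ba_m$ exactly when no node of length $m+1$ ends in $0$. Consequently,
$$M\models Ba_m\iff p(m)=1\text{ for every infinite path }p\text{ of }\mathcal T(M).\tag{4.5}$$

*Nodes are consistent.* We show by induction that $U+c_t$ is consistent for every $t\in\mathcal T(M)$. This holds at the root. Suppose $U+c_s$ is consistent but $U+c_{si}$ is not. Then
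$$U+c_s\vdash\neg\bigl(a_{|s|}^{\,i}\wedge\delta_i(e_s)\bigr),$$
so $J(e_s)=1-i$ by Lemma 6. By (4.1), $M\models\delta_{1-i}(e_s)$. Hence $si\notin\mathcal T(M)$, which completes the induction.

*Definition of $K(M)$ and proof of (ii).* For an infinite path $p$ of $\mathcal T(M)$, put
$$U_p:=U+\{c_{p\restriction m}:m\in\mathbb N\}.$$
Each $c_{p\restriction(m+1)}$ implies $c_{p\restriction m}$, so $U_p$ is consistent by compactness. Let $K(M)$ consist of all models of the theories $U_p$, as $p$ ranges over the infinite paths of $\mathcal T(M)$. This class is nonempty. If $N\models U_p$, then for every $m$,
$$N\models a_m\iff p(m)=1.\tag{4.6}$$
Since every $U_p$ has a model, (4.5) and (4.6) give (ii).

*Proof of (iii).* Let $N\models U_p$. Then $N\models\mathsf R$, and $N\models\delta_{p(m)}(e_{p\restriction m})$ for every $m$. If a sequence $t$ first differs from $p$ at position $m$, this sentence is $\delta_{1-t(m)}(e_{t\restriction m})$. So $t\notin\mathcal T(N)$.

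The tree $\mathcal T(N)$ has an infinite path, so $p$ is its unique infinite path. Applying (4.5) to $N$ gives $N\models Ba_m$ if and only if $p(m)=1$. By (4.6), this is equivalent to $N\models a_m$. ∎

By the completeness theorem, the map $B$ has the following properties:
$$\begin{aligned}
&U\vdash\varphi\ \Longrightarrow\ \mathsf R\vdash B\varphi,\\
&\mathsf R\vdash B\varphi\wedge B(\varphi\to\psi)\to B\psi,\\
&\mathsf R\vdash B\varphi\to BB\varphi,\\
&\mathsf R\vdash\neg B\bot.
\end{aligned}\tag{4.7}$$
The first two follow from (ii). The last follows from (ii) because $K(M)$ is nonempty. For the third, suppose $M\models B\varphi$. Every $N\in K(M)$ satisfies $\varphi$ by (ii), and hence $B\varphi$ by (iii). So $M\models BB\varphi$ by (ii).

### 4.3 From a map to a numbering

The next lemma fills gaps with strings of strokes, a device also used in the monotone example of [5].

**Lemma 8.** *Let $V$ be a theory, $C$ a map on sentences, and $P(x)$ a formula. Suppose there is an $X$-computable function $n(\varphi,b)\ge b$ such that*
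$$V\vdash P\bigl(\overline{n(\varphi,b)}\bigr)\leftrightarrow C\varphi$$
*for all sentences $\varphi$ and all $b\in\mathbb N$. Then there is an $X$-computable monotone bijective numbering $\alpha$ for which $V\vdash\Box\varphi\leftrightarrow C\varphi$ for all $\varphi$. If $C$ satisfies L1–L3 for a theory $T\supseteq V$, then so does $\Box$.*

*Proof.* Process the expressions by length, and lexicographically within each length. At every stage the codes already used form an interval $[0,b)$. Treat the next expression $w$ as follows.

- If $w$ already has a code, do nothing.
- If $w$ has no code and is not a sentence, give it code $b$.
- If $w$ has no code and is a sentence, compute $n=n(w,b)$. Give the codes $b,\dots,n-1$ to the shortest uncoded strings consisting only of strokes, in order of length. Give $w$ the code $n$.

This defines an $X$-computable bijection. Codes are assigned in increasing order, and every expression is coded after its proper substrings. So $\alpha$ is monotone. No string of strokes is a sentence, so every sentence $\varphi$ receives a code of the form $n(\varphi,b)$. This gives the required equivalence.

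Conditions L1 and L2 transfer immediately from $C$ to $\Box$. For L3, apply L1 and L2 for $C$ to $T\vdash C\varphi\to\Box\varphi$, obtaining $T\vdash CC\varphi\to C\Box\varphi$. Thus, in $T$, the sentence $\Box\varphi$ successively implies $C\varphi$, $CC\varphi$, $C\Box\varphi$ and $\Box\Box\varphi$. ∎

### 4.4 Proof of $5\Rightarrow1$ in Theorem A

Suppose $X$ computes the DNC function $f$. Apply Proposition 7 with $U=T$. By (4.7), $B$ satisfies L1–L3 for $T$, and $\mathsf R\vdash\neg B\bot$. It remains to meet the hypothesis of Lemma 8.

Put
$$\kappa(z):=\exists u\le z\,\bigl[(z=u+u\wedge\delta_0(u))\vee(z=S(u+u)\wedge\delta_1(u))\bigr].$$
Then $\mathsf R\vdash\kappa(\overline{2e+i})\leftrightarrow\delta_i(e)$ for all $e$ and $i\in\{0,1\}$.

Let $F_n$ be the finite set with $n=\sum_{l\in F_n}2^l$. Its elements are smaller than $n$. Let $\varepsilon(x,y)$ binumerate the relation $x\in F_y$ in $\mathsf R$, and define
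$$P(x):=\forall y\le x\,\bigl(\varepsilon(y,x)\to\exists z\le y\,(\varepsilon(z,y)\wedge\kappa(z))\bigr).$$
Expanding the quantifiers bounded by numerals gives
$$\mathsf R\vdash P(\bar n)\leftrightarrow\bigwedge_{c\in F_n}\ \bigvee_{l\in F_c}\kappa(\bar l).$$

By Proposition 7(i), we can therefore $X$-compute from $\varphi$ an $n$ with $\mathsf R\vdash P(\bar n)\leftrightarrow B\varphi$. To ensure $n\ge b$, add a redundant conjunct, obtained from an existing one by adjoining the disjunct $\kappa(\bar b)$.

Apply Lemma 8 with $V=\mathsf R$ and $C=B$. We obtain an $X$-computable monotone bijective numbering for which $P$ satisfies L1–L3 and $T\vdash\neg\Box\bot$. So statement 5 fails. ∎

### 4.5 Proof of $6\Rightarrow1$ in Theorem A

Suppose that $T\supseteq\mathsf{EA}$ and that $X$ computes $f$. Fix a standard numbering $\gamma$. Let $\triangle\varphi$ be the usual $\Sigma_1$ sentence expressing, under $\gamma$, that $\varphi$ is provable from an elementary axiomatization of $T$. Such an axiomatization exists by Craig's trick. We use the following standard facts [8, 18].

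- The statements $T\vdash\varphi$, $\mathsf{EA}\vdash\triangle\varphi$ and $\mathbb N\models\triangle\varphi$ are equivalent.
- $\mathsf{EA}$ proves the instances of L2 and ΣC for $\triangle$.
- $T+\triangle\bot$ is consistent, by the classical second incompleteness theorem.
- There is a $\Sigma_1$ formula $\mathrm{True}(x)$ with $\mathsf{EA}\vdash\mathrm{True}(\ulcorner\sigma\urcorner^\gamma)\leftrightarrow\sigma$ for every $\Sigma_1$ sentence $\sigma$.

Apply Proposition 7 with $U=T+\triangle\bot$, and define
$$C\varphi:=B\varphi\wedge\triangle\varphi.$$

*Complexity.* By Lemma 1(b), $\delta_i(e)$ is $\mathsf{EA}$-equivalent to the $\Sigma_1$ sentence $\rho(\bar e,\bar i)$. By Proposition 7(i), we can therefore $X$-compute from $\varphi$ a $\Sigma_1$ sentence $\sigma_\varphi$ with $\mathsf{EA}\vdash C\varphi\leftrightarrow\sigma_\varphi$.

*Correctness and L1.* If $T\vdash\varphi$, then $\mathsf{EA}\vdash C\varphi$ by (4.7), and so $\mathbb N\models C\varphi$. Conversely, $\mathbb N\models C\varphi$ implies $\mathbb N\models\triangle\varphi$, and so $T\vdash\varphi$.

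*L2 and consistency.* $\mathsf{EA}$ proves L2 for both $B$ and $\triangle$, and hence for $C$. Also $\mathsf{EA}\vdash\neg C\bot$, since $\mathsf R\vdash\neg B\bot$.

*L3.* Let $M\models\mathsf R$ and $N\in K(M)$. Since $N\models T+\triangle\bot$, we have $N\models\triangle\varphi$ for every $\varphi$. By Proposition 7(iii), $N\models C\varphi\leftrightarrow\varphi$. Proposition 7(ii) therefore gives
$$\mathsf R\vdash B\varphi\to BC\varphi.$$
By ΣC for $\triangle$, $\mathsf{EA}\vdash C\varphi\to\triangle\sigma_\varphi$. Since $T\vdash\sigma_\varphi\to C\varphi$, it follows that
$$\mathsf{EA}\vdash C\varphi\to\triangle C\varphi.$$
The two displays together give $\mathsf{EA}\vdash C\varphi\to CC\varphi$.

Finally, take $P:=\mathrm{True}$. Let $n(\varphi,b)$ be the $\gamma$-code of $\sigma_\varphi$, after conjoining enough copies of $0=0$ to its matrix to make the code at least $b$. Apply Lemma 8 with $V=\mathsf{EA}$. We obtain an $X$-computable monotone bijective $\alpha$ such that $P$ is a $\Sigma_1$ provability predicate for $(T,\alpha)$, satisfies L1–L3, and has $\mathsf{EA}\vdash\neg\Box\bot$. So statement 6 fails. This completes the proof of Theorem A. ∎

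## 5. The base theory cannot be weakened to R

Theorem B and statement 6 of Theorem A assume more than $\mathsf R$. Some such assumption is necessary in both cases.

Recall that $X$ has *PA degree* if it computes a $\{0,1\}$-valued DNC function. Equivalently, $X$ computes a complete consistent extension of every consistent c.e. theory [10]. As noted in the proof of the Corollary, this is strictly stronger than computing a DNC function.

**Proposition 9.** *Let $T=\mathsf R$.*

*(a) There are a numbering and a $\Delta_0$ formula satisfying L1–L3 and ΣC with $\mathsf R\vdash\neg\Box\bot$.*

*(b) A set $X$ computes a numbering for which some $\Sigma_1$ formula satisfies L1–L3 and $\mathsf R\vdash\neg\Box\bot$ if and only if $X$ has PA degree.*

*Proof.* We first prove:

$(*)$ Two $\Sigma_1$ sentences that are each consistent with $\mathsf R$ are jointly consistent with $\mathsf R$.

Let $M_0,M_1\models\mathsf R$. In each model, the values of the numerals form a copy of $\mathbb N$. Identify these copies, and assume $M_0\cap M_1=\mathbb N$. Let $M=M_0\cup M_1\cup\{\infty\}$, where $\infty$ is new. Keep the operations of each $M_i$, and give all remaining operations the value $\infty$.

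We claim that for $b\in M_i$, we have $M\models a\le b$ exactly when $a\in M_i$ and $M_i\models a\le b$. One direction is clear. For the other, suppose $z+a=b$ in $M$. Then $z,a,b$ lie in a common $M_j$. If $j=i$, we are done. Otherwise $b\in\mathbb N$. By R4 in $M_j$, $a$ is a natural number at most $b$, so $M_i\models a\le b$.

The claim gives R4 in $M$. Axioms R1–R3 are inherited, and so is R5 except at $\infty$, where it follows from $\infty+n=\infty$. The claim also shows that $\Delta_0$ formulas are absolute between $M_i$ and $M$. So every $\Sigma_1$ sentence true in either $M_i$ is true in $M$. This proves $(*)$.

Next let $H$ be any complete consistent extension of $\mathsf R$, viewed as a deductively closed set of sentences. With $\gamma$ a standard numbering, put $\alpha_H(w)=2\gamma(w)$ if $w\in H$, and $\alpha_H(w)=2\gamma(w)+1$ otherwise. Let $P(x)$ be $\exists y\le x\,(x=y+y)$. Then $\mathsf R$ proves $\Box\varphi$ for $\varphi\in H$ and refutes $\Box\varphi$ for $\varphi\notin H$. This gives L1, L2 and $\mathsf R\vdash\neg\Box\bot$. For L3, either $\Box\varphi$ is refutable, or it is provable and L1 applies.

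(a) By $(*)$, induction and compactness, we can choose $H$ to contain every $\Sigma_1$ sentence consistent with $\mathsf R$. Each $\Sigma_1$ sentence $\sigma$ then satisfies $\mathsf R\vdash\neg\sigma$ or $\mathsf R\vdash\Box\sigma$. So ΣC holds.

(b) If $X$ has PA degree, choose $H$ computable in $X$ and use $\alpha_H$.

Conversely, suppose we are given such an $X$-computable numbering and such a $\Sigma_1$ formula. Conditions L1 and L2, together with $\mathsf R\vdash\neg\Box\bot$, give $\mathsf R\vdash\neg(\Box\varphi\wedge\Box\neg\varphi)$ for every $\varphi$. By $(*)$, $\mathsf R$ refutes at least one of $\Box\varphi$ and $\Box\neg\varphi$.

Given $e$, take $\varphi:=\rho(\bar e,\bar1)$. Using $X$, compute these two sentences and search for a refutation of either.

- If a refutation of $\Box\varphi$ is found first, then $\mathsf R\nvdash\varphi$ by L1. So $J(e)$ is not $1$. Output $1$.
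- Otherwise $\mathsf R\nvdash\neg\varphi$ by L1. So $J(e)$ is not $0$. Output $0$.

This is an $X$-computable $\{0,1\}$-valued DNC function. ∎
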